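\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\Real}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness and maximal dissipation for the CH equation]{Uniqueness of $\alpha$-dissipative and maximally dissipating solutions for the Camassa--Holm equation}
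\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 35A02, 35L45 Secondary: 35B60}
\keywords{Camassa--Holm equation, uniqueness, $\alpha$-dissipative solutions, maximal dissipation}

\begin{abstract}
For every $\alpha\in[0,1]$ and every $u_0\in H^1(\Real)$, we prove that the Camassa--Holm equation has exactly one global weak $\alpha$-dissipative solution. Here $\alpha$-dissipativity is a single condition on the level sets of $u_x$. It involves no auxiliary measure, no one-sided Lipschitz bound, and no energy inequality. We also prove that, for short times, the dissipative solution is the only minimizer of the time-integrated energy among all weak solutions, and that the integration in time cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation
\begin{equation*}
u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation*}
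is an integrable model for shallow water waves \cite{CH}. For solutions with finite energy $E(t)=\int_\Real(u^2+u_x^2)(t,x)dx$ it is understood in the form
\begin{equation}\label{CH}
u_t+uu_x=-p_x,\qquad p(t,x)=\frac14\int_\Real e^{-|x-x'|}(2u^2+u_x^2)(t,x')dx'.
\end{equation}
Smooth solutions satisfy in addition
\begin{equation}\label{CH2}
(u^2+u_x^2)_t+(u(u^2+u_x^2))_x=(u^3-2pu)_x.
\end{equation}

Waves can break: $u_x$ tends to $-\infty$ in finite time and energy concentrates on a null set. Equation \eqref{CH} does not determine what happens to this energy. Conservative solutions \cite{BC2} release all of it, dissipative solutions \cite{XZ,BC,HR} release none of it, and the $\alpha$-dissipative solutions of Grunert, Holden, and Raynaud \cite{GHR} release the fraction $1-\alpha$. The last class is defined by a construction in Lagrangian coordinates. The uniqueness problem is to find a condition on $u$ itself which is met by the constructed solution and by no other weak solution.

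For $\alpha=0$ this was achieved by Bressan, Chen, and Zhang \cite{BCZ}, the condition being the local conservation of energy. For $\alpha=1$, Jamr\'oz \cite{J} proved uniqueness for all $u_0\in H^1(\Real)$ among weak solutions with
\begin{equation}\label{Oleinik}
u_x(t,x)\leq C\Big(1+\frac1t\Big)\quad\text{and}\quad E(t)\leq E(0).
\end{equation}
Grunert \cite{G} gave a different proof for data with $u_{0,x}$ bounded from above. It applies to solutions which satisfy $u_x\leq D$, are accompanied by a measure solving a transport equation, and obey several continuity and bounded variation conditions. In the periodic case, Liu and Sun \cite{LS} study energy conservation and uniqueness under two-sided conditions implying $u_x\in L^3$. For $0<\alpha<1$ we know of no uniqueness result for the CH equation. For the Hunter--Saxton (HS) equation the corresponding problem is listed as open in \cite{CGNS}. Gao and Liu \cite{GL} have recently proved a uniqueness theorem for the two-component HS system, using two auxiliary measures and a dissipation rule formulated on the region where $u_x\geq 2/t$.

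In this article we treat all $\alpha\in[0,1]$ and all $u_0\in H^1(\Real)$. Theorem~\ref{main} states that exactly one global weak solution satisfies
\begin{equation}\label{int:cond}
k^3\big(\one_{\{u_x>k\}}-(1-\alpha)\one_{\{u_x<-k\}}\big)\rightharpoonup0\quad\text{on }[0,\infty)\times\Real\text{ as }k\to\infty.
\end{equation}
It is the solution constructed in \cite{GHR}. For $\alpha=0$ this recovers the result of \cite{BCZ}. For $\alpha=1$ it replaces the admissibility conditions of \cite{G} and \cite{J} by the requirement that, locally, $\meas\{u_x>k\}=o(k^{-3})$. This is optimal, because we show that \emph{every} weak solution satisfies $\meas\{|u_x|>k\}=O(k^{-3})$ on bounded time intervals.

A second way of selecting a solution goes back to Dafermos \cite{D73}: one asks that energy be dissipated as fast as possible. For the HS equation, Cie\'slak and Jamr\'oz \cite{CJ} showed that this selects the dissipative solution. For the CH equation the question was posed by Jamr\'oz \cite{J2}, who ruled out solutions that gain a positive amount of energy at a single instant. The answer depends on how energies are compared. Let $u$ be the dissipative solution and $v$ any weak solution with the same data. Theorem~\ref{main2} gives absolute constants $C$ and $\varepsilon_0$ such that
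\begin{equation*}
\sup_{0\leq t\leq T}\norm{v(t)-u(t)}_{2}\leq C\int_0^T(E_v-E_u)dt\quad\text{whenever }T\norm{u_0}_{H^1}\leq\varepsilon_0.
\end{equation*}
Thus maximal dissipation in the time-integrated sense selects the dissipative solution. In the pointwise sense it may select no solution at all. In Appendix~\ref{app} we give data for which every $\alpha$-dissipative solution with $0<\alpha<1$ has strictly \emph{less} energy than the dissipative one on time intervals accumulating at $t=0$.

Both theorems rest on the fact, proved in Section~\ref{sec:lag}, that an arbitrary weak solution admits Lipschitz continuous Lagrangian coordinates, and that $\sqrt{y_\xi}$ solves a linear equation wherever it is positive. In these coordinates, energy may be absorbed along one characteristic and released along another. We show that \eqref{int:cond} forces the two kinds of characteristics to be paired by a monotone rearrangement, after which a contraction argument applies.

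Several tools are borrowed. The use of non-unique characteristics is due to Dafermos \cite{D} for the HS equation. It was carried over to the CH equation by Jamr\'oz \cite{J3}, who derived the equation for $u_x$ along almost every characteristic for a short time. Ordered families of characteristics are a standard tool for continuous solutions of balance laws, see \cite{ABC}. The square root substitution was used by Lenells \cite{L} for the HS equation and by Lee \cite{Lee} for the CH equation. The idea of handling the discontinuity at wave breaking by integrating in time comes from \cite{BC,HR,GHR}.

\section{Characterizing $\alpha$-dissipative solutions}\label{sec:back}

We start from the notion of weak solution used in \cite{J}, which contains no admissibility condition.

\begin{definition}[Weak solutions]\label{def:weak}
A function $u\in C([0,T]\times\Real)\cap L^\infty([0,T];H^1(\Real))$ is a weak solution on $[0,T]$ with initial data $u_0=u(0,\cdot)$ if
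\begin{equation}\label{weak}
\int_0^T\int_\Real\Big(u\chi_t+\frac12u^2\chi_x-p_x\chi\Big)dxdt=0\quad\text{for all }\chi\in C_c^\infty((0,T)\times\Real),
\end{equation}
with $p$ given by \eqref{CH}. It is a global weak solution if this holds for every $T>0$.
\end{definition}

By continuity, $u(t,\cdot)\in H^1(\Real)$ for every $t$, the energy $E=E_u$ is bounded and lower semicontinuous on $[0,T]$, and \eqref{weak} extends, with the usual boundary terms, to $\chi\in C^1_c([s,t]\times\Real)$. Spatial derivatives are always represented by the Borel function which equals the limit of the difference quotients with step $1/n$ where this limit exists and is finite, and $0$ elsewhere. With $a=u^2-p$ we have, for every $t$,
\begin{equation}\label{pxx}
-p_{xx}=a+\frac12u_x^2
\end{equation}
and
\begin{equation}\label{basic}
|p_x|\leq p,\qquad \norm{u}_\infty^2,\ \norm{p}_\infty,\ \norm{p}_2,\ \norm{a}_\infty\leq\frac12E,\qquad\norm{a}_1\leq2E.
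\end{equation}
In particular, \eqref{CH} gives
\begin{equation}\label{L2lip}
\norm{u(t)-u(s)}_2\leq2\int_s^tE(l)dl\quad\text{for }s\leq t.
\end{equation}

The next theorem, proved in Section~\ref{sec:lag}, identifies the energy which a weak solution gains and loses. Measures describing the gain and the loss at one fixed time were introduced in \cite{J2}, where a space-time version is anticipated.

\begin{theorem}\label{thm:mu}
Let $u$ be a weak solution on $[0,T]$. There are finite positive Radon measures $\mu^+$ on $[0,T)\times\Real$ and $\mu^-$ on $(0,T]\times\Real$ such that
\begin{equation}\label{mu:lim}
\int\chi\,d\mu^\pm=\lim_{k\to\infty}\frac32k^3\iint_{\{\pm u_x>k\}}\chi\,dxdt
\end{equation}
for all bounded $\chi\in C([0,T]\times\Real)$. If $\chi$ is $C^1$ and bounded together with its derivatives, then for every $t\in[0,T]$
\begin{align}\nonumber
\Big[\int_\Real\chi(u^2+u_x^2)dx\Big]_0^t&=\int_0^t\int_\Real\big((\chi_t+u\chi_x)(u^2+u_x^2)+\chi(u^3-2pu)_x\big)dxds\\ \label{balance}
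&\quad+\int_{[0,t)\times\Real}\chi\,d\mu^+-\int_{(0,t]\times\Real}\chi\,d\mu^-.
\end{align}
In particular,
\begin{equation}\label{energy}
E(t)=E(0)+\mu^+([0,t)\times\Real)-\mu^-((0,t]\times\Real).
\end{equation}
The measures associated with the restriction of $u$ to a time interval $[s,t]$ are the restrictions of $\mu^+$ to $[s,t)\times\Real$ and of $\mu^-$ to $(s,t]\times\Real$.
\end{theorem}

By the last statement, $\mu^\pm$ are also well-defined for global weak solutions.

\begin{definition}[$\alpha$-dissipative solutions]\label{def:alpha}
Let $\alpha\in[0,1]$. A weak solution on $[0,T]$ is $\alpha$-dissipative if
\begin{equation*}
\lim_{k\to\infty}k^3\int_0^T\int_\Real\chi\big(\one_{\{u_x>k\}}-(1-\alpha)\one_{\{u_x<-k\}}\big)dxdt=0
\end{equation*}
for all $\chi\in C_c([0,T)\times\Real)$. For global solutions we take $T=\infty$. If $\alpha=1$, we call $u$ dissipative.
\end{definition}

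Throughout we write $\theta=1-\alpha$. By Theorem~\ref{thm:mu}, $u$ is $\alpha$-dissipative if and only if
\begin{equation}\label{mu:alpha}
\mu^+=\theta\mu^-\quad\text{on }[0,T)\times\Real.
\end{equation}
In that case \eqref{energy} yields
\begin{equation}\label{E:bound}
E(t)\leq E(0)\quad\text{for all }t.
\end{equation}
The following lemma relates Definition~\ref{def:alpha} to the earlier solution concepts.

\begin{lemma}\label{lem:compare}
Let $u$ be a global weak solution.
\begin{enumerate}
\item $u$ is dissipative if and only if, for every compact $K\subset[0,\infty)\times\Real$,
\begin{equation}\label{littleo}
\liminf_{k\to\infty}k^3\meas\{(t,x)\in K\mid u_x(t,x)>k\}=0.
\end{equation}
\item $u$ is dissipative if \eqref{littleo} holds for every compact $K\subset(0,\infty)\times\Real$ and $\liminf_{t\downarrow0}E(t)\leq E(0)$.
\item $u$ is $0$-dissipative if and only if \eqref{CH2} holds in the sense of distributions with initial value $u_0^2+u_{0,x}^2$.
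\end{enumerate}
\end{lemma}

\begin{proof}
If \eqref{littleo} holds, the limit in \eqref{mu:lim} defining $\int\chi\,d\mu^+$ vanishes for all $\chi$ supported in $K$. Conversely, if $\mu^+=0$, choose $\chi\geq\one_K$ in \eqref{mu:lim}. This proves (1). In case (2), $\mu^+$ is concentrated on $\{0\}\times\Real$, and by \eqref{energy} its mass equals $E(0+)-E(0)\leq0$. Finally, (3) follows from \eqref{balance}.
\end{proof}

By Chebyshev's inequality and dominated convergence, \eqref{littleo} holds whenever $\max(u_x,0)\in L^3(K)$. The solutions of \cite[Definition 2.3]{G} satisfy $u_x\leq D$ and are dissipative by (1). Weak solutions satisfying \eqref{Oleinik} are dissipative by (2). The solutions of \cite{GHR} are discussed at the end of Section~\ref{sec:lag}.

\section{Lagrangian coordinates for weak solutions}\label{sec:lag}

In this section $u$ is an arbitrary weak solution on $[0,T]$. A \emph{characteristic} is a function $\gamma\in C^1([0,T])$ with $\gamma'(t)=u(t,\gamma(t))$. Since $u$ is bounded and continuous, at least one characteristic passes through each point.

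\begin{definition}[Flows]
A flow of $u$ is a continuous function $y:[0,T]\times\Real\to\Real$ such that $y(t,\xi)-\xi$ is bounded, each $y(\cdot,\xi)$ is a characteristic, and each $y(t,\cdot)$ is non-decreasing and locally absolutely continuous.
\end{definition}

In particular, $y(t,\cdot)$ maps $\Real$ onto $\Real$ for every $t$.

\begin{theorem}\label{thm:flow}
Every weak solution on $[0,T]$ has a Lipschitz continuous flow.
\end{theorem}

{\it Notation:} Fix $M>0$ with $|a|\leq M$ and an integer $n$ with $M(T/n)^2\leq4$, and let $t_j=jT/n$ for $j=0,\dots,n$.

\subsection{The integral equation along characteristics}
The first lemma is known, see \cite[Lemma 3.1]{D}. We include the short proof, following \cite[Section 3.2]{G}.

\begin{lemma}\label{lem:char}
For every characteristic $\gamma$ and all $s<t$,
\begin{equation*}
u(t,\gamma(t))=u(s,\gamma(s))-\int_s^tp_x(l,\gamma(l))dl.
\end{equation*}
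\end{lemma}

\begin{proof}
Let $\beta_\kappa=\kappa^{-1}\beta(\cdot/\kappa)$ be a standard mollifier and use $\beta_\kappa(x-\gamma(l))$ as a test function. Since $\int\beta_\kappa'=0$,
\begin{equation*}
\Big[\int_\Real u\beta_\kappa(x-\gamma)dx\Big]_s^t=\int_s^t\int_\Real\Big(\frac12\big(u-u(l,\gamma)\big)^2\beta_\kappa'(x-\gamma)-p_x\beta_\kappa(x-\gamma)\Big)dxdl.
\end{equation*}
By the Cauchy--Schwarz inequality, the $x$-integral of the first term on the right is at most $\norm{\beta'}_1\int_{|x-\gamma(l)|<\kappa}u_x^2dx$ in absolute value. This is bounded and tends to $0$ for every $l$ as $\kappa\to0$. Since $p_x$ is bounded and continuous in $x$, dominated convergence gives the claim.
\end{proof}

We will use the following elementary fact twice. If $0\leq h\in W^{2,1}([s,s'])$, $h''\geq-Mh$, and $s'-s\leq T/n$, then
\begin{equation}\label{convex}
\max_{[s,s']}h\leq2\max(h(s),h(s')).
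\end{equation}
Indeed, $h(t)-\frac12M(\max h)(t-s)(s'-t)$ is convex, and the subtracted term is at most $\frac12\max h$.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The maximum and the minimum of two characteristics are characteristics. So are the supremum and the infimum, if finite, of a non-empty totally ordered family of characteristics, since by equicontinuity they are uniform limits of members of the family. By Zorn's lemma there is a maximal family $\cC$ of characteristics which is totally ordered for the pointwise order.

{\it Step 1: The graphs of the members of $\cC$ cover $[0,T]\times\Real$.} Suppose that none of them contains $(t,x)$. Let $\gamma_-$ be the supremum of the members with $\gamma(t)<x$ and $\gamma_+$ the infimum of those with $\gamma(t)>x$, where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Let $\gamma_0$ be any characteristic through $(t,x)$. Then $\max(\gamma_-,\min(\gamma_0,\gamma_+))$ is a characteristic through $(t,x)$ which is comparable with every member of $\cC$. This contradicts maximality.

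{\it Step 2: Labeling.} Let $\ell(\gamma)=\frac1{n+1}\sum_{j=0}^n\gamma(t_j)$. For $\gamma_1\leq\gamma_2$ in $\cC$, Lemma~\ref{lem:char} and \eqref{pxx} show that $h=\gamma_2-\gamma_1$ satisfies
\begin{equation*}
h''=\int_{\gamma_1}^{\gamma_2}\Big(a+\frac12u_x^2\Big)dx\geq-Mh.
\end{equation*}
Applying \eqref{convex} on each $[t_{j-1},t_j]$, we get
\begin{equation}\label{label}
0\leq\gamma_2(t)-\gamma_1(t)\leq2(n+1)(\ell(\gamma_2)-\ell(\gamma_1))\quad\text{for all }t\in[0,T].
\end{equation}
Thus $\ell$ is increasing and injective on $\cC$.

Suppose that $\xi\notin\ell(\cC)$. Since $|\ell(\gamma)-\gamma(t)|\leq T\norm{u}_\infty$, Step 1 shows that both $\{\ell<\xi\}$ and $\{\ell>\xi\}$ are non-empty. The supremum $\gamma_-$ of the first set and the infimum $\gamma_+$ of the second belong to $\cC$ by maximality, and $\ell(\gamma_-)<\xi<\ell(\gamma_+)$. Hence $\gamma_-(t)<\gamma_+(t)$ for some $t$, and the points in between are not covered. This contradicts Step 1.

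Therefore $\ell:\cC\to\Real$ is a bijection, and by \eqref{label}, $y(\cdot,\xi)=\ell^{-1}(\xi)$ is a Lipschitz continuous flow.
\end{proof}

\subsection{The differential equation for $y_\xi$}
From now on $y$ is any flow of $u$. We denote by $U$, $P$, $Q$, and $A$ the functions $u$, $p$, $p_x$, and $a$ evaluated at $(t,y(t,\xi))$.

\begin{lemma}\label{lem:J}
There are a Borel function $J$ on $[0,T]\times\Real$ and a Borel set $\Xi\subset\Real$ of full measure with the following properties.
\begin{enumerate}
\item For every $t$, we have $y_\xi=J$ and $U_\xi=J_t=u_x(t,y)J$ for almost every $\xi$.
\item For $\xi\in\Xi$, the function $J(\cdot,\xi)$ is non-negative, belongs to $W^{2,1}([0,T])$, and satisfies $J_{tt}=AJ+J_t^2/(2J)$ almost everywhere on $\{J(\cdot,\xi)>0\}$.
\item If $\xi\in\Xi$ and $J(t,\xi)>0$, then $y(t,\xi')\neq y(t,\xi)$ for all $\xi'\neq\xi$.
\end{enumerate}
\end{lemma}

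\begin{proof}
Since $y(t,\cdot)$ is monotone and locally absolutely continuous, $U(t,\cdot)$ and $Q(t,\cdot)$ are locally absolutely continuous, and the chain rule and the substitution rule hold. Hence $U_\xi=u_x(t,y)y_\xi$ and $Q_\xi=-G$, where $G=(A+\frac12u_x^2(t,y))y_\xi$. Moreover, $\iint|G|d\xi dt=\iint|p_{xx}|dxdt<\infty$. Whenever $G(\cdot,\xi)$ is integrable, let
\begin{equation*}
J(t,\xi)=y_\xi(0,\xi)+tU_\xi(0,\xi)+\int_0^t(t-s)G(s,\xi)ds,
\end{equation*}
and let $J=0$ otherwise. By Lemma~\ref{lem:char}, $y_t=U$ and $U_t=-Q$. Fubini's theorem therefore shows that the integrals of $J(t,\cdot)$ and $J_t(t,\cdot)$ over any bounded interval are the increments of $y(t,\cdot)$ and $U(t,\cdot)$. This is (1). Consequently, for almost every $\xi$ the identities in (1) hold for almost every $t$, which gives (2).

Finally, $\xi\mapsto J(\cdot,\xi)$ is locally Bochner integrable with values in $C([0,T])$, so we may assume that $\Xi$ consists of Lebesgue points of this map. For $\xi\in\Xi$ and \emph{every} $t$, the monotone function $y(t,\cdot)$ is then differentiable at $\xi$ with derivative $J(t,\xi)$. This implies (3).
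\end{proof}

\begin{definition}[Lives]
A life of $\xi\in\Xi$ is a connected component $I$ of the set $\{t\in[0,T]\mid J(t,\xi)>0\}$. If $b=\inf I$ does not belong to $I$, we call $b$ a birth time of $\xi$. If $d=\sup I$ does not belong to $I$, we call $d$ a death time of $\xi$.
\end{definition}

Let $\phi=\sqrt J$ and $\psi=J_t/\sqrt J$ where $J>0$, and $\phi=\psi=0$ elsewhere. By Lemma~\ref{lem:J} (2), on each life
\begin{equation}\label{linear}
\phi_t=\frac12\psi,\qquad\psi_t=A\phi.
\end{equation}
A non-trivial solution of this linear system extends continuously to the closure of the life, and its two components never vanish simultaneously. Hence $\psi(b+,\xi)>0$ at a birth and $\psi(d-,\xi)<0$ at a death. By Lemma~\ref{lem:J} (1), for every $t$ and every Borel function $f\geq0$ on $\Real^2$,
\begin{equation}\label{cov}
\int_\Real f(x,u_x(t,x))dx=\int_{\{J(t,\cdot)>0\}}f\Big(y,\frac\psi\phi\Big)\phi^2d\xi.
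\end{equation}

\subsection{The proof of Theorem~\ref{thm:mu}}
Take a flow of $u$. By \eqref{convex}, applied to $J$, a life with both a birth and a death is longer than $T/n$. Every other life contains $0$ or $T$. Thus each life contains one of the points $t_j$, and each $\xi$ has at most $n+1$ lives. The birth and death times, being the zeros of $J(\cdot,\xi)$ adjacent to some $t_j$, depend on $\xi$ in a Borel way. By \eqref{linear},
\begin{equation*}
\sup_t\psi^2(t,\xi)\leq S(\xi):=2\sum_{j=0}^n\psi^2(t_j,\xi)+2T\int_0^TA^2\phi^2(t,\xi)dt,
\end{equation*}
and $\int S\,d\xi\leq2\sum_jE(t_j)+2T\iint a^2dxdt<\infty$ by \eqref{cov} and \eqref{basic}. We can therefore define finite measures by
\begin{equation}\label{mu:def}
\begin{aligned}
\int\chi\,d\mu^+&=\int_\Xi\sum_b\chi(b,y(b,\xi))\psi^2(b+,\xi)d\xi,\\
\int\chi\,d\mu^-&=\int_\Xi\sum_d\chi(d,y(d,\xi))\psi^2(d-,\xi)d\xi,
\end{aligned}
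\end{equation}
where the sums run over the birth and death times of $\xi$, respectively.

{\it Step 1: Proof of \eqref{mu:lim}.} On a life $I$, the function $q=\psi/\phi$ satisfies $q_t=A-\frac12q^2$. By \eqref{cov},
\begin{equation}\label{tail}
\frac32k^3\iint_{\{u_x>k\}}\chi\,dxdt=\int_\Xi\sum_I\Big(\frac32k^3\int_{I\cap\{q>k\}}\chi(t,y)\phi^2dt\Big)d\xi.
\end{equation}
Let $k\geq2\sqrt M$. Then $q_t\leq-\frac14q^2$ wherever $q\geq k$. Hence $I\cap\{q>k\}$ is an initial subinterval of $I$, and
\begin{equation*}
\int_{I\cap\{q>k\}}\phi^2dt\leq S\int_{I\cap\{q>k\}}\frac{dt}{q^2}\leq4S\int_k^\infty\frac{dq}{q^4}=\frac{4S}{3k^3}.
\end{equation*}
The integrand on the right of \eqref{tail} is thus dominated by $2(n+1)\norm{\chi}_\infty S$.

If $I$ contains $0$, then $q$ is bounded from above on $I$, and the corresponding term vanishes for large $k$. If $I$ begins with a birth at $b$, then as $t\downarrow b$
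\begin{equation*}
\phi=\frac12\psi(b+)(t-b)(1+o(1)),\qquad q=\frac2{t-b}(1+o(1)).
\end{equation*}
So $I\cap\{q>k\}$ has length $\frac2k(1+o(1))$, and the corresponding term converges to $\chi(b,y(b,\xi))\psi^2(b+,\xi)$. Dominated convergence proves \eqref{mu:lim} for $\mu^+$. For $\mu^-$, apply this to the weak solution $-u(T-t,x)$ with the flow $y(T-t,\xi)$. In particular, \eqref{mu:def} gives the same measures for every flow.

{\it Step 2: Proof of \eqref{balance}.} On each life, \eqref{linear} and $U_t=-Q$ give
\begin{equation*}
(U^2\phi^2+\psi^2)_t=(3U^2-2P)\phi\psi-2QU\phi^2.
\end{equation*}
Outside the lives, $U^2\phi^2+\psi^2$ vanishes. It jumps up by $\psi^2(b+)$ immediately after a birth time and down by $\psi^2(d-)$ at a death time. Multiplying by $\chi(t,y)$, integrating in $t$ and $\xi$, and using \eqref{cov}, we obtain \eqref{balance}. The choice $\chi=1$ gives \eqref{energy}.

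The last statement of the theorem follows from \eqref{mu:def}, since the restriction of a flow to a shorter time interval is again a flow. \qed

\medskip
We can now compare Definition~\ref{def:alpha} with \cite{GHR}. The solution constructed there from $u_0$ and the initial measure $u_{0,x}^2dx$ comes with a flow $y$ such that $y_\xi(0,\cdot)>0$ almost everywhere, and with a function $\bar h$ such that $y_\xi\bar h=U_\xi^2$. The function $\bar h(\cdot,\xi)$ is continuous, except that it is multiplied by $1-\alpha$ whenever $y_\xi(\cdot,\xi)$ reaches zero, see \cite[Section 2]{GHR}. Thus $\psi^2=\bar h$ on each life, and \eqref{mu:def} gives \eqref{mu:alpha}. These solutions are therefore $\alpha$-dissipative in our sense. This fact is not used in the proofs below.

\section{Uniqueness of weak $\alpha$-dissipative solutions}\label{sec:unique}

The goal of this section is the following result.

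\begin{theorem}\label{main}
Let $\alpha\in[0,1]$ and $u_0\in H^1(\Real)$. Exactly one global weak solution of the Camassa--Holm equation with initial data $u_0$ is $\alpha$-dissipative in the sense of Definition~\ref{def:alpha}.
\end{theorem}

We set up a contraction and show that every $\alpha$-dissipative solution produces a fixed point of it. Existence is known from \cite{GHR}, but we derive it from the same contraction, since we need the resulting formulas later.

If $u$ is a weak solution, then so is
\begin{equation}\label{scaling}
\lambda u(\lambda t,x),\qquad\lambda>0,
\end{equation}
and this scaling preserves $\alpha$-dissipativity. We may therefore work on the time interval $[0,1]$ with small data.

\vspace{0.1cm}
{\it Notation:} We denote by $C$ and $c$ positive absolute constants, whose values may vary. In Sections~\ref{sub:contr}--\ref{sub:match} we assume that $T=1$ and $\norm{u_0}_{H^1}\leq\varepsilon\leq\varepsilon_0$, where $\varepsilon_0>0$ is a sufficiently small absolute constant. We write $r=|u_0'|$.

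\subsection{The fixed point equation}\label{sub:contr}
For measurable $Z=(\cP,\cQ):[0,1]\times\Real\to\Real^2$, let
\begin{equation*}
[Z](\eta)=\int_0^1(|\cP|+|\cQ|)(t,\eta)dt,\qquad\norm{Z}=\norm{[Z]}_2+\norm{[Z]}_\infty.
\end{equation*}
The ball $\cB=\{Z\mid\norm Z\leq\varepsilon\}$, modulo null sets, is a complete metric space. For $Z\in\cB$ and almost every $\eta$, define
\begin{subequations}\label{model}
\begin{gather}
W=u_0(\eta)-\int_0^t\cQ\,ds,\qquad Y=\eta+\int_0^tW\,ds,\qquad\cA=W^2-\cP,\\ \label{model2}
\Phi_t=\frac12\Psi,\qquad\Psi_t=\cA\Phi,\qquad(\Phi,\Psi)(0,\eta)=(1,u_0'(\eta)).
\end{gather}
\end{subequations}
Let $\tau(\eta)$ be the first zero of $\Phi(\cdot,\eta)$ in $[0,1]$, with $\tau(\eta)=\infty$ if there is none. Put
\begin{equation*}
\omega=\one_{\{t<\tau\}}+\theta\one_{\{t\geq\tau\}},\qquad H=\omega(W^2\Phi^2+\Psi^2),\qquad\rho=\omega(2W^2\Phi^2+\Psi^2),
\end{equation*}
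and, writing $\varsigma=\sign(\eta-\eta')$,
\begin{equation}\label{Gamma}
\Gamma_\theta(Z)(t,\eta)=\frac14\int_\Real(1,-\varsigma)e^{-\varsigma(Y(t,\eta)-Y(t,\eta'))}\rho(t,\eta')d\eta'.
\end{equation}
To see the meaning of $\Gamma_\theta$, let $\cK(x)=\frac14(1,-\sign x)e^{-|x|}$, so that $(p,p_x)=\cK*(2u^2+u_x^2)$. If $Y(t,\cdot)$ is non-decreasing outside a null set and the push-forward $Y(t,\cdot)_\#(\rho\,d\eta)$ has no atoms, then
\begin{equation}\label{Gamma:conv}
\Gamma_\theta(Z)(t,\eta)=\big(\cK*Y(t,\cdot)_\#(\rho\,d\eta)\big)(Y(t,\eta))\quad\text{for almost every }\eta.
\end{equation}

Quantities associated with a second element $\tilde Z\in\cB$ carry a tilde.

\begin{lemma}\label{lem:est}
Let $Z,\tilde Z\in\cB$, $\delta=[Z-\tilde Z]$, $w=|u_0|+[Z]+[\tilde Z]$, and $g=w+r$. Then $\norm w_\infty+\norm g_2\leq C\varepsilon$, and the following holds for almost every $\eta$ and all $t\in[0,1]$.
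\begin{enumerate}
\item $|W|,|Y-\eta|\leq w$, $|\Phi|\leq C(1+r)$, $|\Psi-u_0'|\leq Cw(1+r)$, and $H\leq\rho\leq Cg^2$.
\item If $\tau\leq1$, then $u_0'<-1$ and $\Psi\leq-r/2$. In particular, $\tau$ is the only zero of $\Phi$.
\item $|W-\tilde W|,|Y-\tilde Y|\leq\delta$.
\end{enumerate}
Moreover,
\begin{equation}\label{est:rho}
\int_0^1\int_\Real\big(|\rho-\tilde\rho|+|H-\tilde H|\big)d\eta dt\leq C\varepsilon\norm{Z-\tilde Z}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $w$, $g$, $W$, and $Y$, as well as (3), are immediate. Since $\int_0^1|\cA|dt\leq2w$, Gronwall's inequality gives $|\Phi|+|\Psi|\leq C(1+r)$, and then $|\Psi-u_0'|\leq Cw(1+r)$. Hence $|W\Phi|+|\Psi|\leq Cg$, and (1) follows.

If $\tau\leq1$, then $\int_0^\tau\Psi\,dt=-2$, so $\Psi\leq-2$ at some time. For small $\varepsilon_0$, (1) gives $|\Psi|<2$ if $r\leq1$, and $|\Psi-u_0'|\leq r/2$ if $r>1$. This proves (2).

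By (3), $\int_0^1|\cA-\tilde\cA|dt\leq C\delta$. Gronwall's inequality gives $|\Phi-\tilde\Phi|+|\Psi-\tilde\Psi|\leq C(1+r)\delta$, and so
\begin{equation*}
|W^2\Phi^2-\tilde W^2\tilde\Phi^2|+|\Psi^2-\tilde\Psi^2|\leq Cg(1+r)\delta\leq C(g+g^2)\delta.
\end{equation*}
If $\tau\leq t<\tilde\tau$ for some $t\leq1$, then by (2)
\begin{equation*}
0<\tilde\Phi(t)\leq\Phi(t)+Cr\delta\leq-\frac r4(t-\tau)+Cr\delta,
\end{equation*}
so $t-\tau\leq C\delta$. By symmetry, $\omega\neq\tilde\omega$ only on a set of times of measure at most $C\delta$. The left hand side of \eqref{est:rho} is therefore at most
\begin{equation*}
C\int_\Real(g+g^2)\delta\,d\eta\leq C\big(\norm g_2\norm\delta_2+\norm g_2^2\norm\delta_\infty\big)\leq C\varepsilon\norm{Z-\tilde Z}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:contr}
For every $\theta\in[0,1]$, $\Gamma_\theta$ maps $\cB$ into itself and
\begin{equation*}
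\norm{\Gamma_\theta(Z)-\Gamma_\theta(\tilde Z)}\leq C\varepsilon\norm{Z-\tilde Z}\leq\frac12\norm{Z-\tilde Z}.
\end{equation*}
In particular, $\Gamma_\theta$ has exactly one fixed point in $\cB$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:est}, the kernel in \eqref{Gamma} is bounded by $Ce^{-|\eta-\eta'|}$, and the kernels for $Z$ and $\tilde Z$ differ by at most $C\norm\delta_\infty e^{-|\eta-\eta'|}$. Convolution with $e^{-|\cdot|}$ maps finite measures boundedly into $L^2(\Real)\cap L^\infty(\Real)$. Hence $\norm{\Gamma_\theta(Z)}\leq C\iint\rho\leq C\varepsilon^2\leq\varepsilon$ and
\begin{equation*}
\norm{\Gamma_\theta(Z)-\Gamma_\theta(\tilde Z)}\leq C\norm\delta_\infty\iint\rho+C\iint|\rho-\tilde\rho|\leq C\varepsilon\norm{Z-\tilde Z}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:exist}
Let $Z$ be the fixed point of $\Gamma_\theta$. After modification on a null set of $\eta$, the functions $Y$ and $W$ are continuous, and $u(t,Y(t,\eta))=W(t,\eta)$ defines an $\alpha$-dissipative solution on $[0,1]$ with initial data $u_0$ and flow $Y$. For every $t$,
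\begin{equation}\label{Yeta}
Y_\eta=\omega\Phi^2\quad\text{and}\quad W_\eta=\omega\Phi\Psi\quad\text{for almost every }\eta,
\end{equation}
and
\begin{equation}\label{E:model}
E(t)=E(0)-\alpha\int_{\{\tau<t\}}\Psi^2(\tau,\eta)d\eta-\int_{\{\tau=t\}}\Psi^2(\tau,\eta)d\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $L^-(t,\eta)=\frac14\int_{-\infty}^\eta e^Y\rho\,d\eta'$ and $L^+(t,\eta)=\frac14\int_\eta^\infty e^{-Y}\rho\,d\eta'$. These functions are locally bounded, and $|L^\pm_\eta|\leq Ce^{|\eta|}g^2$. The fixed point equation reads
\begin{equation}\label{PQL}
\cP=e^{-Y}L^-+e^YL^+,\qquad\cQ=-e^{-Y}L^-+e^YL^+.
\end{equation}
Thus, for almost every $\eta$, we have $Y_{tt}=e^{-Y}L^--e^YL^+$ with $(Y,Y_t)(0)=(\eta,u_0(\eta))$. For two such values $\eta_1<\eta_2$ in $[-K,K]$, Gronwall's inequality gives
\begin{equation*}
|Y(t,\eta_2)-Y(t,\eta_1)|+|W(t,\eta_2)-W(t,\eta_1)|\leq C_K\int_{\eta_1}^{\eta_2}(1+g^2)d\eta,
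\end{equation*}
with $C_K$ depending only on $K$. So $Y$ and $W$ extend to continuous functions on $[0,1]\times\Real$ which are locally absolutely continuous in $\eta$. If we define $\cP$ and $\cQ$ everywhere by \eqref{PQL}, then $Y_t=W$ and $W_t=-\cQ$ for every $\eta$, and $\cQ_\eta=\cP Y_\eta-\frac12\rho$.

As in the proof of Lemma~\ref{lem:J}, Fubini's theorem yields a function $J$ with $J=Y_\eta$ and $J_t=W_\eta$ almost everywhere for each $t$, such that for almost every $\eta$
\begin{equation*}
J_{tt}=\frac12\rho-\cP J,\qquad(J,J_t)(0)=(1,u_0').
\end{equation*}
The function $\omega\Phi^2$ belongs to $W^{2,1}([0,1])$, since $\omega$ jumps only where $\Phi=0$. By \eqref{model2} it solves the same linear problem. This proves \eqref{Yeta}.

Consequently $Y(t,\cdot)$ is non-decreasing and onto, and $W(t,\cdot)$ is constant wherever $Y(t,\cdot)$ is. Hence $u$ is well-defined. It is continuous because $(t,\eta)\mapsto(t,Y)$ is continuous, proper, and onto. By \eqref{Yeta} and the substitution rule, $u(t,\cdot)\in H^1(\Real)$, with $u_x(t,Y)=\Psi/\Phi$ almost everywhere on $\{Y_\eta>0\}$ and $E(t)\leq\int H\,d\eta\leq C\varepsilon^2$.

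For all but countably many $t$ the set $\{\tau=t\}$ is null, and then $Y(t,\cdot)_\#(\rho\,d\eta)=(2u^2+u_x^2)dx$. By \eqref{Gamma:conv}, $Z=(p,p_x)(t,Y)$ almost everywhere. For $\chi\in C_c^\infty((0,1)\times\Real)$ we get
\begin{equation*}
0=\iint\big(\chi(t,Y)WJ\big)_t\,dtd\eta=\iint\big(u\chi_t+u^2\chi_x-p_x\chi+uu_x\chi\big)dxdt,
\end{equation*}
which is \eqref{weak}.

Thus $u$ is a weak solution with flow $Y$, and $\psi^2=\omega\Psi^2$ on each life. If $\tau(\eta)\leq1$, then $\eta$ has a death at $\tau$ with $\psi^2(\tau-)=\Psi^2(\tau)$. If moreover $\theta>0$ and $\tau<1$, it has a birth at $\tau$ with $\psi^2(\tau+)=\theta\Psi^2(\tau)$. There are no other births or deaths. Now \eqref{mu:def} gives \eqref{mu:alpha}, and \eqref{energy} gives \eqref{E:model}.
\end{proof}

\subsection{Weak solutions up to wave breaking}\label{sub:first}
Let $u$ be any weak solution on $[0,1]$ with initial data $u_0$ such that
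\begin{equation}\label{small}
\int_0^1E(t)dt\leq2\varepsilon^2,
\end{equation}
and let $y$ be a flow of $u$. By \eqref{basic}, $\int_0^1|A|dt\leq\varepsilon^2$.

No life has both a birth and a death. Otherwise $\psi$ would vanish at the point where $\phi$ attains its maximum over this life, and \eqref{linear} would give $\max\phi\leq\frac12\varepsilon^2\max\phi$. Hence each $\xi\in\Xi$ has at most one death time $d(\xi)$, which ends the life $[0,d(\xi))$, and at most one birth time $b(\xi)$, which begins the life $(b(\xi),1]$. We set $d(\xi)=\infty$ or $b(\xi)=\infty$ if there is no such time.

By Lemma~\ref{lem:J}, $y(0,\cdot)$ is injective on $\{\xi\in\Xi\mid J(0,\xi)>0\}$ and pushes $J(0,\xi)d\xi$ forward to the Lebesgue measure. Its inverse $\eta\mapsto\xi(\eta)$ is therefore defined almost everywhere, is increasing, and pushes $d\eta$ forward to $\phi^2(0,\xi)d\xi$.

\begin{lemma}\label{lem:first}
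Let $Y(\cdot,\eta)$ be a measurable family of characteristics such that, for almost every $\eta$, $Y(t,\eta)=y(t,\xi(\eta))$ for all $t\leq d(\xi(\eta))$. Then $Z=(p,p_x)(t,Y)$ belongs to $\cB$. The construction \eqref{model} applied to $Z$ returns this $Y$, together with $W=u(t,Y)$ and $\tau(\eta)=d(\xi(\eta))$, and
\begin{equation}\label{first:life}
(\phi,\psi)(t,\xi(\eta))=\phi(0,\xi(\eta))\,(\Phi,\Psi)(t,\eta)\quad\text{for }t<\tau(\eta).
\end{equation}
For every $t$ and every Borel function $f\geq0$,
\begin{equation}\label{split}
\int_\Real f(x,u_x)dx=\int_{\{\tau>t\}}f\Big(Y,\frac\Psi\Phi\Big)\Phi^2d\eta+\int_{\{b<t\}}f\Big(y,\frac\psi\phi\Big)\phi^2d\xi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{small}, $|Y-\eta|\leq\varepsilon$. Since $|p_x|\leq p$, we get $[Z](\eta)\leq2e^\varepsilon\int_0^1p(t,\eta)dt$, and hence $\norm Z\leq C\varepsilon^2\leq\varepsilon$. Lemma~\ref{lem:char} identifies $Y$ and $W$, so that $\cA=a(t,Y)$. On the life of $\xi(\eta)$ which contains $0$, both sides of \eqref{first:life} then solve \eqref{linear}. By Lemma~\ref{lem:J} (1) they agree at $t=0$ for almost every $\eta$. This proves \eqref{first:life} and $\tau(\eta)=d(\xi(\eta))$. Finally, \eqref{split} is \eqref{cov}, split according to whether or not the life containing $t$ contains $0$.
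\end{proof}

\subsection{Matching births with deaths}\label{sub:match}
Condition \eqref{mu:alpha} compares two measures on the $(t,x)$-plane. It does not say which labels are born where a given label dies. The next lemma recovers this information. Recall that an $\alpha$-dissipative solution satisfies \eqref{small} by \eqref{E:bound}.

Let $D^-=\{\xi\in\Xi\mid d(\xi)<1\}$ and $D^+=\{\zeta\in\Xi\mid b(\zeta)<1\}$. On these sets define
\begin{align*}
\pi^-(\xi)&=\big(d(\xi),y(d(\xi),\xi)\big),&dm^-&=\psi^2(d(\xi)-,\xi)d\xi,\\
\pi^+(\zeta)&=\big(b(\zeta),y(b(\zeta),\zeta)\big),&dm^+&=\psi^2(b(\zeta)+,\zeta)d\zeta.
\end{align*}
The measures $m^\pm$ are finite and equivalent to the Lebesgue measure on $D^\pm$.

\begin{lemma}\label{lem:match}
Let $u$ be $\alpha$-dissipative on $[0,1]$ and $\theta>0$. There is a non-decreasing map $\sigma$, defined almost everywhere on $D^-$ and with values in $D^+$, such that
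\begin{equation*}
\sigma_\#(\theta m^-)=m^+\quad\text{and}\quad\pi^+\circ\sigma=\pi^-.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{mu:def} and \eqref{mu:alpha}, $\pi^+_\#m^+=\mu^+=\pi^-_\#(\theta m^-)$, and we may assume that this measure is not zero. Images of Borel sets under $\pi^\pm$ are analytic and hence $\mu^+$-measurable. Choose a Borel set $\Sigma\subset\pi^-(D^-)\cap\pi^+(D^+)$ of full $\mu^+$-measure. After removing null sets from $D^\pm$, we may assume that $\pi^\pm(D^\pm)=\Sigma$.

{\it Step 1: Births and deaths are ordered in the same way.} Let $z=(t,x)$ and $z'=(t',x')$ be distinct points of $\Sigma$, with $z=\pi^-(\xi)=\pi^+(\zeta)$ and $z'=\pi^-(\xi')=\pi^+(\zeta')$. Then $\xi\neq\xi'$ and $\zeta\neq\zeta'$, and we claim that
\begin{equation}\label{order}
\sign(\xi'-\xi)=\sign(\zeta'-\zeta).
\end{equation}
If $t=t'$, both sides equal $\sign(x'-x)$. Otherwise we may assume that $t<t'$. Then $J(t,\xi')>0$, so by Lemma~\ref{lem:J} (3) the label $\xi'$ lies outside the interval $\{y(t,\cdot)=x\}$, which contains $\xi$ and $\zeta$. Hence $\sign(\xi'-\xi)=\sign(\xi'-\zeta)$. Likewise $J(t',\zeta)>0$, so $\zeta$ lies outside the interval $\{y(t',\cdot)=x'\}$, which contains $\xi'$ and $\zeta'$. Hence $\sign(\xi'-\zeta)=\sign(\zeta'-\zeta)$, and \eqref{order} follows.

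By \eqref{order}, the common sign depends only on $z$ and $z'$. It defines a total order $\prec$ on $\Sigma$ for which both $\pi^-$ and $\pi^+$ are non-decreasing.

{\it Step 2: The monotone rearrangement.} The functions $F^-(\xi)=\theta m^-((-\infty,\xi])$ and $F^+(\zeta)=m^+((-\infty,\zeta])$ are continuous and have the same limit at $\infty$. Hence
\begin{equation*}
\sigma(\xi)=\inf\{\zeta\mid F^+(\zeta)\geq F^-(\xi)\}
\end{equation*}
is non-decreasing and pushes $\theta m^-$ forward to $m^+$. For almost every $\xi\in D^-$ we have $\sigma(\xi)\in D^+$ and $F^+(\sigma(\xi))=F^-(\xi)$.

For $z=\pi^-(\xi)$, the set $\{z'\prec z\}=\pi^-(D^-\cap(-\infty,\xi))\setminus\{z\}$ is $\mu^+$-measurable. Let $\Lambda(z)$ be its measure, and let $K_z=[\Lambda(z),\Lambda(z)+\mu^+(\{z\})]$. Since $\pi^\pm$ are non-decreasing,
\begin{equation}\label{Kz}
F^-(\xi)\in K_{\pi^-(\xi)}\text{ for }\xi\in D^-,\qquad F^+(\zeta)\in K_{\pi^+(\zeta)}\text{ for }\zeta\in D^+.
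\end{equation}
If $z\prec z'$, then $\max K_z\leq\min K_{z'}$. So a number lying in $K_z\cap K_{z'}$ with $z\neq z'$ is either an endpoint of one of the countably many non-degenerate intervals $K_z$, or, by \eqref{Kz}, a value which the monotone function $F^-$ takes more than once. There are only countably many such numbers. Since every level set of $F^-$ is $m^-$-null, $F^-(\xi)$ lies in only one $K_z$ for almost every $\xi\in D^-$. Together with $F^+(\sigma(\xi))=F^-(\xi)$ and \eqref{Kz}, this gives $\pi^+(\sigma(\xi))=\pi^-(\xi)$.
\end{proof}

\subsection{The final step in the proof of Theorem~\ref{main}}
We first show that, for $\norm{u_0}_{H^1}\leq\varepsilon\leq\varepsilon_0$, any $\alpha$-dissipative solution $u$ on $[0,1]$ is the one of Lemma~\ref{lem:exist}. We claim that the family $Y$ in Lemma~\ref{lem:first} can be chosen such that, for every $t$, $Y(t,\cdot)$ is non-decreasing outside a null set and
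\begin{equation}\label{full}
\int_\Real f(x,u_x)dx=\int_{\{\tau\neq t\}}f\Big(Y,\frac\Psi\Phi\Big)\omega\Phi^2d\eta.
\end{equation}

If $\theta=0$, take $Y(t,\eta)=y(t,\xi(\eta))$. Since $\mu^+=0$, \eqref{mu:def} shows that $b=\infty$ almost everywhere, and \eqref{split} reduces to \eqref{full}.

If $\theta>0$, take $Y(t,\eta)=y(t,\xi^t(\eta))$, where
\begin{equation*}
\xi^t(\eta)=\begin{cases}\xi(\eta),&t\leq d(\xi(\eta)),\\ \sigma(\xi(\eta)),&t>d(\xi(\eta)).\end{cases}
\end{equation*}
By Lemma~\ref{lem:match} the two pieces meet, so $Y(\cdot,\eta)$ is a characteristic and Lemma~\ref{lem:first} applies.

To see that $\xi^t$ is non-decreasing, it suffices to compare $\eta$ and $\eta'$ with $s:=\tau(\eta)<t\leq\tau(\eta')$, because $\xi(\cdot)$ and $\sigma$ are non-decreasing. In this case $J(s,\xi(\eta'))>0$. By Lemma~\ref{lem:J} (3), $\xi(\eta')$ lies outside the closed interval with endpoints $\xi(\eta)$ and $\sigma(\xi(\eta))$, on which $y(s,\cdot)$ is constant. Hence $\xi^t(\eta')-\xi^t(\eta)$ has the sign of $\xi(\eta')-\xi(\eta)$, as required.

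Next let $\tau(\eta)<1$ and $\zeta=\sigma(\xi(\eta))$, so that $b(\zeta)=\tau(\eta)$. On $(\tau(\eta),1]$, the pairs $(\Phi,\Psi)(\cdot,\eta)$ and $(\phi,\psi)(\cdot,\zeta)$ solve the same linear system, and their first components vanish at $\tau(\eta)$. Therefore
\begin{equation*}
\frac{(\phi,\psi)(t,\zeta)}{\psi(b(\zeta)+,\zeta)}=\frac{(\Phi,\Psi)(t,\eta)}{\Psi(\tau(\eta),\eta)}\quad\text{for }t>\tau(\eta).
\end{equation*}
By \eqref{first:life} and Lemma~\ref{lem:match}, the map $\eta\mapsto\zeta$ pushes $\theta\Psi^2(\tau,\eta)\one_{\{\tau<1\}}d\eta$ forward to $m^+$. It follows that
\begin{equation*}
\int_{\{b<t\}}f\Big(y,\frac\psi\phi\Big)\phi^2d\zeta=\int_{\{b<t\}}f\Big(y,\frac\psi\phi\Big)\frac{\phi^2}{\psi^2(b+)}dm^+=\int_{\{\tau<t\}}f\Big(Y,\frac\Psi\Phi\Big)\theta\Phi^2d\eta,
\end{equation*}
which turns \eqref{split} into \eqref{full}. This proves the claim.

By \eqref{full}, $Y(t,\cdot)_\#(\rho\,d\eta)=(2u^2+u_x^2)dx$ for all but countably many $t$. Hence \eqref{Gamma:conv} gives $\Gamma_\theta(Z)=(p,p_x)(t,Y)=Z$, so $Z$ is the fixed point of $\Gamma_\theta$. For this fixed point we have $u(t,Y)=W$ for almost every $\eta$, and by continuity for every $\eta$. Thus $u$ is the solution of Lemma~\ref{lem:exist}.

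\vspace{0.2cm}
Now let $u_0\in H^1(\Real)$ be arbitrary, and choose $T>0$ with $T\norm{u_0}_{H^1}\leq\varepsilon_0$. By \eqref{scaling} with $\lambda=T$, there is exactly one $\alpha$-dissipative solution on $[0,T]$. Choose $s_1\in(T/2,T)$ with $\mu^-(\{s_1\}\times\Real)=0$. By \eqref{E:bound} we can solve again on $[s_1,s_1+T]$ with data $u(s_1)$, choose $s_2\in(s_1+T/2,s_1+T)$ in the same way, and continue. Gluing the pieces at the times $s_i$ gives a global weak solution $u$. It satisfies \eqref{mu:alpha} by the last statement of Theorem~\ref{thm:mu}.

Any global $\alpha$-dissipative solution $\tilde u$ with data $u_0$ agrees with $u$ on $[0,s_1]$. By the same statement, $\tilde\mu^-(\{s_1\}\times\Real)=0$, so that $\tilde u(s_1+\cdot)$ is again $\alpha$-dissipative. Hence $\tilde u=u$ on $[s_1,s_2]$, and by induction for all times. \qed

\section{Uniqueness of maximally dissipating solutions}\label{sec:max}

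We now compare the dissipative solution with weak solutions on which no condition at all is imposed. The excess energy of such a solution, integrated in time, controls its distance from the dissipative one.

\begin{theorem}\label{main2}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $u$ be the dissipative solution with initial data $u_0\in H^1(\Real)$, let $T\norm{u_0}_{H^1}\leq\varepsilon_0$, and let $v$ be any weak solution on $[0,T]$ with the same initial data. Then
\begin{equation}\label{maxdiss}
\sup_{0\leq t\leq T}\norm{v(t)-u(t)}_2+\int_0^T|E_v-E_u|dt\leq C\int_0^T(E_v-E_u)dt.
\end{equation}
In particular, $\int_0^TE_u\,dt<\int_0^TE_v\,dt$ unless $v=u$ on $[0,T]\times\Real$.
\end{theorem}

\begin{proof}
The statement is invariant under \eqref{scaling}, so let $T=1$ and $\varepsilon=\varepsilon_0$. Then $E_u\leq\varepsilon^2$. Put $\Delta=\int_0^1(E_v-E_u)dt$. If $\int_0^1E_v\,dt>2\varepsilon^2$, then $\int_0^1(E_v+E_u)dt\leq3\Delta$, and \eqref{maxdiss} follows from \eqref{L2lip}. We may therefore assume that $v$ satisfies \eqref{small}.

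{\it Step 1: The energies.} Let $y$ be a flow of $v$, and apply Lemma~\ref{lem:first} to $v$ with $Y(t,\eta)=y(t,\xi(\eta))$. Let $Z\in\cB$ be the resulting pair. Take $\theta=0$, and let $\tilde Z$ be the fixed point of $\Gamma_0$, which generates $u$. The energy carried at time $t$ by lives which began with a birth is
\begin{equation*}
N(t)=\int_{\{b<t\}}(U^2\phi^2+\psi^2)d\xi.
\end{equation*}
By \eqref{split} and \eqref{Yeta},
\begin{equation*}
E_v=\int_\Real H\,d\eta+N,\qquad E_u=\int_\Real\tilde H\,d\eta,\qquad(2v^2+v_x^2)dx=Y(t,\cdot)_\#(\rho\,d\eta)+\nu(t),
\end{equation*}
where $\nu(t)$ is a positive measure of mass at most $2N(t)$. By \eqref{Gamma:conv}, $Z-\Gamma_0(Z)=(\cK*\nu(t))(Y)$. Since $|Y-\eta|\leq\varepsilon$, this gives $\norm{Z-\Gamma_0(Z)}\leq C\int_0^1N\,dt$, and Corollary~\ref{cor:contr} yields
\begin{equation*}
\kappa:=\norm{Z-\tilde Z}\leq2\norm{Z-\Gamma_0(Z)}\leq C\int_0^1N\,dt.
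\end{equation*}
By \eqref{est:rho}, for $\varepsilon_0$ small,
\begin{equation*}
\int_0^1|E_v-E_u-N|dt\leq C\varepsilon\kappa\leq\frac12\int_0^1N\,dt.
\end{equation*}
Hence $\int_0^1N\,dt\leq2\Delta$, and consequently $\kappa\leq C\Delta$ and $\int_0^1|E_v-E_u|dt\leq3\Delta$.

{\it Step 2: The wave profiles.} Suppose first that $E_v(t)\leq1$. For almost every $\eta$ and $x=\tilde Y(t,\eta)$, Lemma~\ref{lem:est} (3) gives
\begin{equation*}
|v-u|(t,x)\leq|v(t,\tilde Y)-v(t,Y)|+|W-\tilde W|\leq\int_{x-\kappa}^{x+\kappa}|v_x(t,x')|dx'+\delta(\eta).
\end{equation*}
Take the norm in $L^2(\tilde Y_\eta d\eta)$ and use $\tilde Y_\eta\leq C(1+r^2)$ to obtain
\begin{equation*}
\norm{v(t)-u(t)}_2\leq2\kappa\norm{v_x(t)}_2+C(\norm\delta_2+\norm\delta_\infty)\leq C\Delta.
\end{equation*}
If $E_v(t)>1$, let $s$ be the largest time before $t$ with $E_v(s)\leq1$. It exists because $E_v(0)\leq1$ and $E_v$ is lower semicontinuous. On $(s,t]$ we have $E_v+E_u\leq3(E_v-E_u)$. By \eqref{L2lip} and Step 1,
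\begin{equation*}
\norm{v(t)-u(t)}_2\leq\norm{v(s)-u(s)}_2+6\int_s^t|E_v-E_u|dl\leq C\Delta.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:max}
Let $v$ be a global weak solution and $u$ the dissipative solution with the same initial data. The following statements are equivalent.
\begin{enumerate}
\item $v=u$.
\item $E_v(t)\leq E_u(t)$ for almost every $t\geq0$.
\item For every $s\geq0$ and every global weak solution $\tilde v$ which agrees with $v$ on $[0,s]$, there are times $t>s$ arbitrarily close to $s$ with $\int_s^tE_v\,dl\leq\int_s^tE_{\tilde v}\,dl$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\mu^+=0$ for $u$, the solution $u(s+\cdot)$ is dissipative for every $s\geq0$. Hence (1) implies (3) by Theorem~\ref{main2}, and it trivially implies (2). If $v\neq u$, let $s$ be the largest time such that $v=u$ on $[0,s]$. By Theorem~\ref{main2}, $\int_s^t(E_v-E_u)dl>0$ for all $t>s$ close to $s$. Thus (2) fails, and (3) fails with $\tilde v=u$.
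\end{proof}

\appendix

\section{An example with infinitely many collisions}\label{app}

Energy which is released after wave breaking increases $p$, and so makes other parts of the wave break sooner. The following example uses this effect to show that the time integral in Theorem~\ref{main2} cannot be removed, however short the time interval.

Let $m_j=1/j!$ for $j\geq1$, and choose disjoint intervals $I_j\subset[0,1]$ of length $\frac14m_j16^{-j}$. Define $u_0$ by $u_0(-1)=0$ and
\begin{equation}\label{ex:data}
u_0'=c_0\one_{[-1,0)}-2\sum_{j\geq1}4^j\one_{I_j},\qquad c_0=\frac12\sum_{j\geq1}m_j4^{-j}<1.
\end{equation}
Then $\int_{I_j}(u_0')^2dx=m_j$. Thus $u_0\in H^1(\Real)$, its support lies in $[-1,1]$, and $u_0'\leq1$.

\begin{theorem}\label{thm:ex}
Let $0<\alpha<1$. Let $u$ be the dissipative and $v$ the $\alpha$-dissipative solution with initial data \eqref{ex:data}. For every sufficiently large $n$ there is a non-empty open subinterval of $(0,2\cdot4^{-n})$ on which $E_v<E_u$.
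\end{theorem}

\begin{proof}
Apply \eqref{scaling} with $\lambda=2\cdot4^{-n}$, and keep the names $u_0$, $u$, and $v$. For large $n$ we are in the setting of Section~\ref{sec:unique}, with $\varepsilon=\norm{u_0}_{H^1}\leq C\lambda$. Now $u_0'=-4^{j-n+1}$ on $I_j$, $\int_{I_j}r^2d\eta=\lambda^2m_j$, and $\meas(I_n)=\lambda^2m_n/16$. Let $Z$ and $\tilde Z$ be the fixed points of $\Gamma_\theta$ and $\Gamma_0$, which generate $v$ and $u$, respectively.

{\it Step 1: Approximate breaking times.} Outside $\bigcup_{j\geq n}I_j$ we have $r\leq1$, so $\tau=\infty$ by Lemma~\ref{lem:est} (2). On $\bigcup_{j\geq n}I_j$, Lemma~\ref{lem:est} (1) gives, for large $n$,
\begin{equation}\label{ex:Psi}
|\Psi+r|\leq r/10.
\end{equation}
Hence $\tau<\frac14$ on $I_j$ for $j>n$. On $I_n$ we have $\frac25\leq\tau\leq\frac35$, $0\leq\Phi\leq1$ for $t\leq\tau$, and $\Phi\geq\frac14$ for $t\leq\frac13$. The same statements hold for $\tilde Z$.

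{\it Step 2: The additional pressure.} Let $R=(R_1,R_2)=Z-\Gamma_0(Z)=\Gamma_\theta(Z)-\Gamma_0(Z)$. It is given by \eqref{Gamma} with $\rho$ replaced by $\rho\one_{\{\tau\leq t\}}$. On $\{\tau\leq t\}$ we have $\frac12\theta r^2\leq\rho\leq Cr^2$. Since $\sum_{j\geq n}m_j\leq2m_n$, it follows that $\norm R\leq C\lambda^2m_n$, that $R_1\geq0$, and that
\begin{equation}\label{ex:R}
R_1(t,\eta)\geq c\,\theta\lambda^2m_{n+1}\quad\text{for }t\geq\tfrac14,\ \eta\in I_n.
\end{equation}
By Corollary~\ref{cor:contr}, $\norm{Z-\tilde Z}\leq C\lambda^2m_n$ and $\norm{\Gamma_0(Z)-\tilde Z}\leq C\lambda^3m_n$. By Lemma~\ref{lem:est}, $|W^2-\tilde W^2|\leq C\lambda^3m_n$ as well.

Moreover, $\tilde\cA=\tilde W^2-p(t,\tilde Y)$, where $p$ is the pressure of $u$. Here $|\tilde W|\leq C\lambda$ and $|p_x|\leq C\lambda^2$, while $|\tilde W_\eta|+\tilde Y_\eta\leq C$ on $I_n$ by \eqref{Yeta}. So the oscillation of $\tilde\cA(t,\cdot)$ over $I_n$ is at most $C\lambda\meas(I_n)\leq C\lambda^3m_n$. Altogether, for almost all $\eta,\eta'\in I_n$,
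\begin{equation}\label{ex:A}
\int_0^1|\cA(t,\eta)-\tilde\cA(t,\eta')+R_1(t,\eta)|dt\leq C\lambda^3m_n.
\end{equation}

{\it Step 3: The interval $I_n$ collapses sooner for $v$ than for $u$.} For such $\eta$ and $\eta'$, consider the Wronskian
\begin{equation*}
V(t)=\Psi(t,\eta)\tilde\Phi(t,\eta')-\Phi(t,\eta)\tilde\Psi(t,\eta').
\end{equation*}
It satisfies $V(0)=0$ and $V'=(\cA(t,\eta)-\tilde\cA(t,\eta'))\Phi(t,\eta)\tilde\Phi(t,\eta')$. Let $t_*=\min(\tau(\eta),\tilde\tau(\eta'))$. By Step 1, \eqref{ex:R}, and \eqref{ex:A},
\begin{equation*}
V(t_*)\leq-c\,\theta\lambda^2m_{n+1}+C\lambda^3m_n=:-\kappa_n.
\end{equation*}
Since $\lambda m_n/m_{n+1}=2(n+1)4^{-n}\to0$, we have $\kappa_n>0$ for large $n$. If $t_*=\tilde\tau(\eta')$, then $V(t_*)=-\Phi\tilde\Psi\geq0$, which is impossible. So $t_*=\tau(\eta)$, and by \eqref{ex:Psi}
\begin{equation*}
\kappa_n\leq|\Psi(t_*,\eta)|\,\tilde\Phi(t_*,\eta')\leq10\big(\tilde\tau(\eta')-\tau(\eta)\big).
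\end{equation*}
Hence the interval $(\esssup_{I_n}\tau,\essinf_{I_n}\tilde\tau)\subset(0,1)$ is not empty. For $t$ in this interval, \eqref{E:model} and \eqref{ex:Psi} give
\begin{equation*}
E_v(t)\leq E(0)-\frac\alpha2\lambda^2m_n,\qquad E_u(t)\geq E(0)-2\lambda^2\sum_{j>n}m_j\geq E(0)-4\lambda^2m_{n+1}.
\end{equation*}
Thus $E_v(t)<E_u(t)$ once also $n+1>8/\alpha$. Undoing the scaling completes the proof.
\end{proof}

For the data \eqref{ex:data}, no weak solution has the least energy pointwise near $t=0$. Indeed, suppose that $\bar u$ is a weak solution such that, for each weak solution $v$ with these data, $E_{\bar u}\leq E_v$ almost everywhere on some interval $(0,t_v)$. Taking $v=u$, Theorem~\ref{main2} shows that $\bar u=u$ for small times. This contradicts Theorem~\ref{thm:ex}.

\end{document}
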